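\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\cW{\mathcal W}
\newcommand\cWc{\mathcal W^{\mathsf c}}
\newcommand\same{\mathsf{same}}
\newcommand\tactic{\mathsf{tactic}}
\newcommand\wPSC{\mathsf{wPSC}}
\newcommand\pix{\overline\pi}

\title[Thresholds for Thiele's ordered method]
{A short proof of the proportionality thresholds for Thiele's ordered method}
\author{Claude}
\date{Autonomous unpublished manuscript}

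\begin{document}

\begin{abstract}
Janson found the share of the votes that a group needs in order to be sure of
$\ell$ seats out of $S$ under Thiele's ordered method. He treated three
scenarios: tactical voting, a common list, and weak proportionality for solid
coalitions. His proof weights the rounds of the count by an auxiliary
sequence, whose monotonicity is shown by contour integration. We give a short
elementary proof of all three formulas that needs neither the weighting nor the
monotonicity. The main step is an induction over the rounds, which compares an
arbitrary count with the extremal one.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Suppose that $S$ seats are to be filled in an election, and that a group of
voters wants $\ell$ of them. The share of the votes that the group needs, when
everything else goes against it, measures how proportional the election method
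is. Such thresholds appear already in Droop \cite{Droop} and Dodgson
\cite{Dodgson}. Janson \cite{Janson} defined them for a range of assumptions on
how the group votes, and computed them for many methods. The answer is often
$\ell/(S+1)$, and then short proofs are available. See for example \cite{BFJL}
for Phragm\'en's unordered method, and \cite{CaseyElkind,Casey} for
strengthenings of the result on Thiele's optimization method.

The situation is different for \emph{Thiele's ordered method}, a Swedish
adaptation to ranked ballots of a method by Thiele \cite{Thiele}; see
\cite[Section 10]{survey} for its history. Here a party can gain by spreading
its votes over several lists. By \cite[Theorem 9.11]{Janson}, the thresholds in
three scenarios have the form
\[
  \frac{\gamma}{\gamma+a_{S+1-\ell}},
\]
where $\gamma$ depends only on $\ell$ and the scenario, and
$a_n=1,\frac32,\frac{23}{12},\frac{55}{24},\dots$ is the least number of votes
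that can elect $n$ candidates with score at least $1$ each.

The purpose of this note is to prove that theorem more simply; it is
Theorem~\ref{T} below. The paper \cite{Janson} does not single out one of its
many results. We regard this one as its main theorem, since it has the longest
proof and is the only one resting on complex analysis. The other theorems of
\cite{Janson} are not treated here.

The difficulty is to show that fewer than $a_n$ votes never suffice. The proof
in \cite{Janson}, which is the only one we know of, gives round $i$ the weight
$b_{n+1-i}$, where $b_i=a_i-a_{i-1}$, and bounds the weighted contribution of
each ballot. This requires $b_i$ to be decreasing. That is proved by finding
the generating function, continuing it to a slit plane, and integrating along
a keyhole contour \cite[Lemmas 9.6 and 9.7]{Janson}.

We instead record how many ballots have been used at least $k$ times. These
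numbers satisfy two evident inequalities, and the extremal count satisfies both
with equality. An induction with one summation by parts then gives the bound
(Lemma~\ref{Lmin}). The three scenarios follow by one common argument. The
asymptotics of $a_n$, obtained in \cite{Janson} by singularity analysis, take
three lines (Corollary~\ref{C}). No outside result is used.

\begin{remark}
The new ingredient is the proof of Lemma~\ref{Lmin}. The optimal strategy in
Lemma~\ref{Lstair}, the computation of $c_\ell$, the extremal elections, and
the reduction of the theorem to the two lemmas all follow \cite{Janson}; we
prove them again in condensed form. See Remark~\ref{Rclassical} for related
classical facts.
\end{remark}

\section{Notations and general definitions}\label{Sprel}

\subsection{Some notation}
There are $V$ voters and $S$ seats, and $1\le\ell\le S$. A ballot is an ordered
list of distinct candidates, of any length. As many candidates as we need are
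available. The group under study is a set $\cW$ of $W$ voters, and $\cWc$ is
the set of the other $V-W$ voters. We write $H_n:=\sum_{k=1}^n1/k$.

\subsection{The election method}
Thiele's ordered method fills the seats in $S$ rounds. In each round, a ballot
is counted for its first unelected name, if there is one. It is worth $1/k$ if
that name stands in position $k$. The \emph{score} of a candidate is the total
worth of the ballots counted for her. An unelected candidate with the highest
score \emph{wins} the round and is elected. Ties may be broken in any way.

\subsection{Proportionality thresholds}
We use the following three scenarios from \cite{Janson}; the last is based on
\cite{AzizLee}. Each involves a set $\cA$ of candidates. The outcome is
\emph{good} if at least $\ell$ members of $\cA$ are elected, and \emph{bad}
otherwise. The ballots of $\cWc$ are unrestricted.

\begin{definition}[$\tactic$]
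A set $\cA$ with $|\cA|\ge\ell$ is given. The group knows $W$ and $V$, and may
coordinate its ballots in any way.
\end{definition}

\begin{definition}[$\same$]
The voters in $\cW$ submit identical lists. The set $\cA$ consists of the names
on this list, and $|\cA|\ge\ell$.
\end{definition}

\begin{definition}[$\wPSC$]
The set $\cA$ has exactly $\ell$ members. They occupy the first $\ell$
positions on every ballot from $\cW$, in an order that may vary between
ballots.
\end{definition}

For $\same$ and $\wPSC$, call the pair $(W,V)$ \emph{bad} if some election with
these sizes fits the scenario and can have a bad outcome. For $\tactic$, call
it bad if, whatever ballots $\cW$ casts, the other ballots and the tie-breaking
can be chosen to make the outcome bad. The thresholds of a scenario are
\[
  \pi(\ell,S):=\sup_{(W,V)\text{ bad}}\frac WV,
  \qquad
  \pix(\ell,S):=\limsup_{\substack{(W,V)\text{ bad}\\ V\to\infty}}\frac WV .
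\]
The second version disregards the rounding that arises when a small group
divides its votes.

\section{Thiele's ordered method}\label{STho}

\begin{example}\label{E}
Let $S=2$. Suppose that two voters vote $A$, two vote $B_1B_2$, and one votes
$B_2$. Then $B_1$ ties with $A$ in the first round. If $B_1$ wins, then $B_2$
has score $2\cdot\frac12+1=2$ and ties with $A$ in the second round. Hence a
group with $2/5$ of the votes may get no seat.
\end{example}

To extend this example, let $a_n:=0$ for $n\le0$, and define $a_1,a_2,\dots$
recursively by
\begin{equation}\label{a}
  \sum_{k\ge1}\frac{a_{n+1-k}}{k}=n,\qquad n\ge0 .
\end{equation}
The differences $b_n:=a_n-a_{n-1}$ are rational and satisfy
\begin{equation}\label{b}
  \sum_{k=1}^n\frac{b_{n+1-k}}{k}=1,\qquad n\ge1 .
\end{equation}
Thus $b_1=1$. Subtracting \eqref{b} for $n$ from \eqref{b} for $n+1$ gives
$b_{n+1}=\sum_{k=1}^n b_{n+1-k}/(k(k+1))$, so every $b_n$ is positive.
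Define also
\begin{equation}\label{c}
  c_n:=\max_{1\le k\le n}k(n+1-k)
  =\Bigl\lfloor\frac{n+1}2\Bigr\rfloor\Bigl\lceil\frac{n+1}2\Bigr\rceil .
\end{equation}

A \emph{staircase of level $t$} on the candidates $A_1,\dots,A_n$ consists of
$b_it$ ballots $A_iA_{i+1}\dotsm A_n$ for each $i=1,\dots,n$. It has $a_nt$
ballots in all. In Example~\ref{E}, the last three voters form a staircase of
level $2$.

\begin{lemma}\label{Lstair}
Suppose that the ballots include a staircase of level $t$ on $A_1,\dots,A_n$.
Then, in every round where some $A_i$ is still unelected, one of the unelected
$A_i$ has score at least $t$.
\end{lemma}

\begin{proof}
Let $j$ be the least index such that $A_j$ is unelected. For $i\le j$, each
ballot $A_i\dotsm A_n$ gives $1/(j+1-i)$ to $A_j$. By \eqref{b}, these
contributions add up to $t$.
\end{proof}

The next lemma shows that no other way of voting is cheaper.

\begin{lemma}\label{Lmin}
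Let $\cU$ be a set of ballots and let $t\ge0$. Suppose that there are $n$
rounds, not necessarily consecutive, in each of which $\cU$ contributes at
least $t$ to the score of the winner. Then $|\cU|\ge a_nt$.
\end{lemma}

\begin{proof}
Number these rounds $1,\dots,n$ in order, and ignore the others. Say that a
ballot in $\cU$ is \emph{used} in a round if it is counted for the winner. At
its $k$-th use a ballot is worth at most $1/k$, because the winners at its
earlier uses stand above its current name.

For $k\ge1$ and $0\le r\le n$, let $N_k(r)$ be the number of ballots used at
least $k$ times in the first $r$ rounds. Exactly $N_k(r+1)-N_k(r)$ ballots have
their $k$-th use in round $r+1$, and a ballot is used at most once per round.
Hence, for $0\le r<n$,
\begin{equation}\label{two}
  \sum_{k\ge1}\frac{N_k(r+1)}k\ge t+\sum_{k\ge1}\frac{N_k(r)}k,
  \qquad
  N_{k+1}(r+1)\le N_k(r).
\end{equation}
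By \eqref{a}, both relations hold with equality if $N_k(r)$ is replaced by
$ta_{r+1-k}$. (These are the values for a staircase elected in order.) So the
differences $d_k(r):=\bigl(N_k(r)-ta_{r+1-k}\bigr)/k$, which vanish for $k>r$,
satisfy
\begin{equation}\label{twod}
  \sum_{k\ge1}d_k(r+1)\ge\sum_{k\ge1}d_k(r),
  \qquad
  d_{k+1}(r+1)\le\frac k{k+1}\,d_k(r).
\end{equation}

We show by induction on $r$ that all partial sums
$s_j(r):=\sum_{k=1}^jd_k(r)$ are non-negative. They are $0$ when $r=0$. For the
induction step, fix $j\ge1$. By \eqref{twod},
\begin{align*}
  s_j(r+1)&=\sum_{k\ge1}d_k(r+1)-\sum_{k\ge j}d_{k+1}(r+1)\\
  &\ge\sum_{k\ge1}d_k(r)-\sum_{k\ge j}\frac k{k+1}\,d_k(r)
  =\sum_{k\ge1}\theta_kd_k(r),
\end{align*}
where $\theta_k:=1$ for $k<j$ and $\theta_k:=1/(k+1)$ for $k\ge j$. The
sequence $\theta_k$ is non-increasing and tends to $0$. Summation by parts
therefore turns the last sum into
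$\sum_{k\ge1}(\theta_k-\theta_{k+1})s_k(r)$, which is non-negative by the
induction hypothesis.

In particular, $0\le s_1(n)=N_1(n)-ta_n\le|\cU|-ta_n$.
\end{proof}

\begin{theorem}[Janson {\cite[Theorem 9.11]{Janson}}]\label{T}
For Thiele's ordered method and $1\le\ell\le S$:
\begin{align}
  \pix_{\tactic}(\ell,S)&=\frac{a_\ell}{a_\ell+a_{S+1-\ell}},\\
  \pi_{\same}(\ell,S)&=\frac{\ell}{\ell+a_{S+1-\ell}},\\
  \pi_{\wPSC}(\ell,S)&=\frac{c_\ell}{c_\ell+a_{S+1-\ell}}.
\end{align}
\end{theorem}

\begin{proof}
Let $n:=S+1-\ell$, and let $\gamma$ be $a_\ell$, $\ell$ or $c_\ell$ according
to the scenario. Fix a common denominator $q$ of $b_1,\dots,b_S$.

\smallskip\noindent\emph{Upper bounds.}
Let $(W,V)$ be bad. Choose $\ell$ members $A_1,\dots,A_\ell$ of $\cA$; for
$\same$, take the first $\ell$ names on the list. For $\tactic$, let $t$ be the
largest multiple of $q$ with $a_\ell t\le W$. Let $\cW$ cast a staircase of
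level $t$ on $A_1,\dots,A_\ell$, with any spare voters voting for $A_1$ alone.
For the other two scenarios, let $t:=W/\gamma$.

Consider an election with a bad outcome. Some $A_i$ is never elected, so the
ballots of $\cW$ are only ever counted for $A_1,\dots,A_\ell$. Moreover, in
every round some unelected $A_i$ has score at least $t$:
\begin{itemize}
\item[--] $\tactic$: This is Lemma~\ref{Lstair}.
\item[--] $\same$: The first unelected $A_i$ gets at least $W/\ell$.
\item[--] $\wPSC$: If $k-1$ of the $A_i$ are elected, then each ballot from
$\cW$ gives at least $1/k$ to one of the remaining $\ell+1-k$. One of these
thus gets at least $W/(k(\ell+1-k))\ge W/c_\ell$.
\end{itemize}
Hence every winner has score at least $t$. At least $n$ winners are not among
the $A_i$, and their scores come entirely from $\cWc$. Lemma~\ref{Lmin} yields
$V-W\ge a_nt$.

For $\same$ and $\wPSC$, this says that $W/V\le\gamma/(\gamma+a_n)$. For
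$\tactic$ we have $t>W/\gamma-q$, and the same bound holds with an error
$O(1/V)$.

\smallskip\noindent\emph{Lower bounds.}
Let $t$ be any positive multiple of $q$, and take $W:=\gamma t$ and
$V:=(\gamma+a_n)t$. Let $\cWc$ cast a staircase of level $t$ on candidates
$B_1,\dots,B_n\notin\cA$, and break all ties in favour of the $B_j$.

Suppose that the outcome is good. Since $\ell+n>S$, some $B_j$ is never
elected. By Lemma~\ref{Lstair} and the tie-breaking, each of the (at least
$\ell$) winners from $\cA$ then has score strictly greater than $t$, all of it
from $\cW$. This is impossible in each of the following cases:
\begin{itemize}
\item[--] $\tactic$: Let $\cW$ vote in any way. Lemma~\ref{Lmin}, applied with
the least of these scores, gives $W>a_\ell t=W$.
\item[--] $\same$: Let $\cW$ vote $A_1\dotsm A_\ell$. The score of $A_\ell$
never exceeds $W/\ell=t$.
\item[--] $\wPSC$: Choose $k$ with $k(\ell+1-k)=c_\ell$. Let all ballots from
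$\cW$ begin with $A_1\dotsm A_{k-1}$, and put each of $A_k,\dots,A_\ell$ in
position $k$ on $kt$ of them. The first of $A_k,\dots,A_\ell$ to be elected has
score at most $kt/k=t$.
\end{itemize}
Thus $(W,V)$ is bad. Here $W/V=\gamma/(\gamma+a_n)$, and $V$ can be arbitrarily
large.
\end{proof}

\begin{remark}
In \cite{Janson}, the numbers $a_n$ and $c_n$ are introduced through extremal
problems with real numbers of votes, and then evaluated. The arguments above
apply unchanged to real numbers of votes, and they recover these evaluations.
Lemmas~\ref{Lstair} and~\ref{Lmin} show that $a_n$ is the least number of votes
that can elect $n$ candidates with scores at least $1$. The two $\wPSC$ items
show that $c_n$ is the least number that is sure to do so when every voter
ranks exactly these candidates, in any order. Furthermore, \eqref{b} is the
recursion in \cite[Lemma 9.6]{Janson}, and \eqref{a} says that
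$\sum_na_nz^n=-z^2/\bigl((1-z)^2\log(1-z)\bigr)$.
\end{remark}

\begin{corollary}[Janson {\cite[Corollary 9.12]{Janson}}]\label{C}
For Thiele's ordered method and $\ell=1$:
\[
  \pix_{\tactic}(1,S)=\pi_{\tactic}(1,S)=\pi_{\same}(1,S)=\pi_{\wPSC}(1,S)
  =\frac1{1+a_S}.
\]
As $S\to\infty$, we have $a_S\sim S/\log S$, so these thresholds are
$\sim(\log S)/S$.
\end{corollary}

\begin{proof}
The equalities follow from Theorem~\ref{T}, since $a_1=c_1=1$ and, by the
definitions, $\pix_{\tactic}\le\pi_{\tactic}\le\pi_{\same}$.

The sequence $a_n$ is increasing. Hence \eqref{a} with $n=S$, and the first $m$
terms of \eqref{a} with $n=S+m-1$, give
\[
  \frac S{H_S}\le a_S\le\frac{S+m-1}{H_m},\qquad m\ge1 .
\]
With $m:=\lceil S/\log S\rceil$, both bounds are $\sim S/\log S$.
\end{proof}

\begin{remark}\label{Rclassical}
The numbers $b_n$ are classical. They are the Adams--Bashforth coefficients,
and
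\[
  n!\,b_{n+1}=\int_0^1x(x+1)\dotsm(x+n-1)\,\mathrm dx
\]
is a Cauchy number of the second type \cite[p.~294]{Comtet}. Their monotonicity
can be read off from this formula. It also follows from a theorem of Kaluza
\cite{Kaluza}: if a power series has positive log-convex coefficients, then all
coefficients of its reciprocal after the first are non-positive. Either fact
could replace the contour integral in the weighting argument of \cite{Janson}.
Our proof uses neither. However, the monotonicity of $\theta_k$ in
Lemma~\ref{Lmin} comes from the log-convexity of $1/k$, which is Kaluza's
hypothesis.
\end{remark}

\subsection{General weights}
One may let position $k$ be worth $w_k$ instead of $1/k$. This variant is
mentioned, but not analysed, in \cite[Appendix A]{Janson}. Suppose that
$1=w_1\ge w_2\ge\dots>0$ are rational and that $w_{k+1}/w_k$ is non-decreasing,
as for $w_k=1/(2k-1)$. Define $a_n$ by $\sum_kw_ka_{n+1-k}=n$. Then
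$b_{n+1}=\sum_{k=1}^n(w_k-w_{k+1})b_{n+1-k}\ge0$, and Lemma~\ref{Lstair} holds
as before.

In Lemma~\ref{Lmin}, take $d_k(r):=w_k\bigl(N_k(r)-ta_{r+1-k}\bigr)$. Then
$\theta_k=1-w_{k+1}/w_k$ for $k\ge j$. So $\theta_k$ is still non-negative and
non-increasing, which is enough for the summation by parts.

In the proof of Theorem~\ref{T}, let $q$ also clear the denominators of
$1/w_1,\dots,1/w_\ell$, and use $t/w_k$ ballots instead of $kt$ in the last
item. The three thresholds are again $\gamma/(\gamma+a_{S+1-\ell})$, now with
$\gamma$ equal to $a_\ell$, $1/w_\ell$ and $\max_{k\le\ell}(\ell+1-k)/w_k$,
respectively.

Some condition on the weights is needed. For the weights $1,1,0,0,\dots$, the
recursion gives $a_3=2$. Yet the three ballots $A_1A_2$, $A_1A_3$, $A_2A_3$
elect all three candidates with score $2$, so Lemma~\ref{Lmin} fails.

\begin{problem}
Find the three thresholds for arbitrary non-increasing weights.
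\end{problem}

\end{document}
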